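# Classification of BRST invariant Lagrangians and anomalies of gauge theories in noncommutative geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In noncommutative geometry (NCG) the gauge and Higgs fields form one connection, and the horizontality condition determines their BRST and anti-BRST transformations. Okumura used this to construct one invariant Lagrangian on $M_4\times Z_2$. In this paper we determine all invariant polynomial trace functionals, for an arbitrary unital algebra and independently of the pattern of symmetry breaking. We prove that the BRST cohomology in ghost number $g\ge1$ is the periodic cyclic cohomology $HP^{g-1}$, and we compute it for every bound on the degree in the gauge field. Consistent anomalies are therefore classified exactly by $HP^0$. Every action with both symmetries is the sum of a gauge invariant term, a double variation, and additional gauge fixing terms which are again classified by $HP^0$. The square of the Nakanishi-Lautrup field is one of the latter. The results are applied to $M_4\times Z_N$ and to the SU(2)$\times$U(1) model.

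PACS number(s): 11.15.Ex, 02.40.Gh, 12.15.-y

## I. Introduction

NCG explains the Higgs field as the component of a connection along a discrete direction [1], [2]. To quantize such a theory one needs gauge fixing and ghost terms, and it is desirable that the geometry should supply these too. Lee, Hwang and Ne'eman [3] obtained them from the horizontality condition of the superfield formalism [4]. Okumura [5] did so for the connection $A=\sum_i a_i^\dagger\,da_i$ on $M_4\times Z_2$. Up to normalization his Lagrangian is

$$
-\langle F,F\rangle+s\bar s\,\langle A,A\rangle+\frac\alpha2\langle B,B\rangle ,\tag{1.1}
$$

where $s$ and $\bar s$ are the BRST and anti-BRST operators and $B$ is the Nakanishi-Lautrup field. It leads to the 't Hooft-Feynman gauge. The construction does not tell us which other terms are allowed, why the last term must be added separately, or which anomalies may spoil the symmetry.

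Much has been learned about related questions. Langmann [6] extended the descent equations to graded differential algebras, and Perrot [7] computed topological anomalies by pairing cyclic cohomology with K-theory. Van Nuland and van Suijlekom [8], extending work of Connes and Chamseddine [9], expanded the spectral action in Yang-Mills and Chern-Simons terms. The Batalin-Vilkovisky complex has been constructed for matrix geometries [10], [11], and Iseppi [11] identified it with the Hochschild complex of a coalgebra. These works provide complexes and cocycles. To our knowledge, it has not been determined for a general algebra whether the known anomalies are all the anomalies, or precisely when they are trivial. Complete answers are available for local functionals on ordinary space-time [12], [13], and for functionals of the ghost alone by the theorem of Loday, Quillen and Tsygan [14].

In this article we give the complete answer for polynomial trace functionals over any unital algebra. The main result is Eq.(2.24), which identifies BRST cohomology with cyclic cohomology degree by degree in the gauge field. Its case of degree zero is the result of [14]. We deduce that a descent cocycle is trivial if and only if its periodic cyclic class vanishes. We then obtain the general BRST and anti-BRST invariant action, Eq.(2.29), of which Eq.(1.1) is a special case.

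The general theory and all its proofs occupy Section II. Section III treats $M_4\times Z_N$ and the renormalizable SU(2)$\times$U(1) model. Section IV contains concluding remarks.

## II. General settings and classification

Let $\mathfrak A$ be a unital complex algebra. It may also be a Fréchet algebra, in which case tensor products are projectively completed and multilinear forms are continuous. All maps and homotopies below are then continuous. The space $\Omega^n$ of universal forms is spanned by $a_0da_1\cdots da_n$, with $d1=0$. The calculus of any particular model is an image of this one.

Fields are $r\times r$ matrices of forms, with Grassmann coefficients written on the left. The gauge field is

$$
A=\sum_i a_i^\dagger\,da_i,\qquad \sum_i a_i^\dagger a_i=1,\qquad F=dA+A^2 .\tag{2.1}
$$

We work over $\mathbb C$ and treat $a_i^\dagger$ as independent of $a_i$, so that $A$ is an arbitrary matrix of one-forms. The ghost $C$, the anti-ghost $\bar C$ and the field $B$ take values in $\mathfrak A$. Commutators are graded by form degree plus ghost number, and $d,s,\bar s$ are anticommuting odd derivations. The horizontality condition

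$$
(d+s+\bar s)(A+C+\bar C)+(A+C+\bar C)^2=F\tag{2.2}
$$

and the definition $B=s\bar C$ give

$$
\begin{aligned}
sA&=-dC-[C,A], & sC&=-C^2, & s\bar C&=B, & sB&=0,\\
\bar sA&=-d\bar C-[\bar C,A], & \bar s\bar C&=-\bar C^2, & \bar sC&=-B-[\bar C,C], & \bar sB&=-[\bar C,B].
\end{aligned}\tag{2.3}
$$

By a *trace functional* we mean a finite sum of expressions

$$
\sum_{i_1,\dots,i_m}f\big((Z_1)_{i_1i_2},(Z_2)_{i_2i_3},\dots,(Z_m)_{i_mi_1}\big).\tag{2.4}
$$

Here each letter $Z_j$ is one of the fields, and $f$ is any multilinear form on the corresponding copies of $\mathfrak A$ and $\Omega^1$. No locality is assumed. Functionals are identified when they agree for every $r$, and field independent constants are dropped. Evaluation on matrix units with $r\ge m$ shows that the only identifications are graded cyclic rotations of the letters.

We give $C,\bar C,B$ the bidegrees $(1,0),(0,1),(1,1)$. The functionals of bidegree $(g,h)$ form a space $\mathcal L^{g,h}$ of ghost number $g-h$. We write $\mathcal L$ for the $s$-complex of functionals of $A$ and $C$, and $\mathcal L_p$ for its subcomplex of degree at most $p$ in $A$. Our task is to compute $H^g(\mathcal L_p)$ and

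$$
\mathcal H^{g,h}=\frac{\{L\in\mathcal L^{g,h}:\ sL=\bar sL=0\}}{s\bar s\,\mathcal L^{g-1,h-1}} .\tag{2.5}
$$

Let us collect the facts on cyclic cohomology which we need [15], [16]. On the forms over a graded algebra one defines

$$
\begin{aligned}
\mathsf b(w\,dx)&=(-1)^{|w|}[w,x],\\
\mathsf B(x_0dx_1\cdots dx_m)&=\text{sum of the graded cyclic rotations of }dx_0\,dx_1\cdots dx_m .
\end{aligned}\tag{2.6}
$$

They are anticommuting differentials, and act on cochains by transposition. The spaces $\mathcal C^n=(\Omega^n)^*$ with $\mathsf b$ compute the Hochschild cohomology $HH^n$. The spaces $\mathcal C^n_\lambda$ of cyclic forms on $\mathfrak A^{\otimes(n+1)}$ compute the cyclic cohomology $HC^n$. Both are zero for $n<0$. For $k\ge0$ and every integer $g$ we put

$$
\mathcal P_k^g=\mathcal C_\lambda^{g-1}\oplus\bigoplus_{j=0}^{k-1}\mathcal C^{g+1+2j},\tag{2.7}
$$

with differential $\mathsf b+\mathsf B$, where $\mathsf B$ vanishes on the first summand. This is Connes' $(\mathsf b,\mathsf B)$ bicomplex with its first $k$ columns normalized and the remaining columns replaced by the cyclic complex. Both replacements preserve cohomology, so that

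$$
H^g(\mathcal P_k)=HC^{g-1+2k}(\mathfrak A).\tag{2.8}
$$

The inclusion $\mathcal P_k\subset\mathcal P_{k+1}$ induces the periodicity operator $S$. The direct limit is $HP^{g-1}(\mathfrak A)$, which depends only on the parity of $g$.

The group $HC^n(\mathbb C)$ is $\mathbb C$ for even $n\ge0$ and zero for odd $n$, and $S$ is bijective on these groups. A class in $HC^n(\mathfrak A)$, $n\ge1$, whose restriction to $\mathbb C1$ vanishes is represented by a closed graded trace on $\Omega^n$. Such a trace is annihilated by $\mathsf b$ and $\mathsf B$. Finally, for a trace $t$ on $\mathfrak A$, the class $S^j[t]$ is represented by a nonzero multiple of $t(a_0\cdots a_{2j})$.

We begin by eliminating the anti-BRST operator. This is a diagram chase of the kind familiar in the BRST-anti-BRST formalism [17]. The anticommutator of $s$ with the odd derivation $B\mapsto\bar C$ equals $h$ on $\mathcal L^{g,h}$. Hence $s$ has no cohomology for $h\ge1$. Using $\bar sC$ as a variable in place of $B$, we see likewise that $\bar s$ has no cohomology for $g\ge1$.

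Let $g,h\ge1$, and let $L\in\mathcal L^{g,h}$ be annihilated by $s$ and $\bar s$. Then $L=\bar sY$, where $Y$ is unique up to an $\bar s$-variation. For $h\ge2$, the rule $\bar sY\mapsto-sY$ therefore defines a map $\mathcal H^{g,h}\to\mathcal H^{g+1,h-1}$. The same construction with $s$ and $\bar s$ exchanged is its inverse. For $h=1$, the operator $\bar s$ is injective on $\mathcal L^{g,0}$ and on $\mathcal L^{g+1,0}$. Thus $Y$ is unique, $sY=0$, and $L$ is $s\bar s$-exact precisely when $Y$ is $s$-exact. We conclude that

$$
\mathcal H^{g,h}\cong H^{g+h-1}(\mathcal L)\qquad(g,h\ge1).\tag{2.9}
$$

The operator $s+\bar s$ acts on $(A,C+\bar C)$ as $s$ acts on $(A,C)$. For an $s$-cocycle $\omega(A,C)$, the components of $\omega(A,C+\bar C)$ thus provide all the successive $Y$'s. The functional corresponding to $\omega$ is

$$
L=\bar s\,\big[\omega(A,C+\bar C)\big]^{g,h-1},\tag{2.10}
$$

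where the bracket selects a bidegree.

We next eliminate the gauge field. Put $\nabla=s+[C,\cdot\,]$, so that $\nabla^2=0$, $\nabla A=-dC$ and $\nabla dC=0$. We adjoin two $\mathfrak A$-valued fields $\eta$ and $\zeta$, of ghost numbers $-1$ and $0$, with

$$
\nabla\eta=1-\zeta,\qquad\nabla\zeta=0 .\tag{2.11}
$$

The *weight* of a word is its number of letters other than $C$. Let $\mathcal K_p$ be the complex of trace functionals of $A,C,\eta,\zeta$ of weight at most $p$. Replacing the variable $\zeta$ by $s\eta$ preserves this bound, and $(\eta,s\eta)$ is a contractible pair. Hence $\mathcal L_p\subset\mathcal K_p$ induces an isomorphism in cohomology.

The map $x\otimes y\mapsto(xy,\,x\,dy)$ is a bijection from $\mathfrak A\otimes\mathfrak A$ onto $\mathfrak A\oplus\Omega^1$. We may therefore trade $A$ and $\zeta$ for a single field $X=\sum x_i\otimes y_i$ of weight one, defined by

$$
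\sum x_iy_i=\zeta,\qquad \sum x_i\,dy_i=A+\eta\,dC .\tag{2.12}
$$

The rule $sX=XC-CX$ gives $\nabla\sum x_iy_i=0$ and $\nabla\sum x_idy_i=-\zeta\,dC$. These agree with the variations of the right hand sides of Eq.(2.12), so this is the transformation law of $X$. The functionals containing $X$ thus form a subcomplex $\mathcal J_p$. The quotient $\mathcal E_p=\mathcal K_p/\mathcal J_p$ consists of the functionals of $C$ and $\eta$. Its differential and the map $\mathcal L_p\to\mathcal E_p$ are given by

$$
sC=-C^2,\qquad\nabla\eta=1,\qquad A\mapsto-\eta\,dC .\tag{2.13}
$$

To compute the cohomology of $\mathcal J_p$, we filter it by the number of $\eta$'s. The filtration is finite. The leading differential is $s_0C=-C^2$ and $s_0Z=-[C,Z]$ for $Z=X,\eta$. It preserves the cyclic pattern $(Z_1,\dots,Z_m)$ of the letters other than $C$.

Let $\mathrm{Bar}=\bigoplus_n\mathfrak A\otimes\mathfrak A^{\otimes n}\otimes\mathfrak A$ be the bar resolution. A string of $n$ ghosts supplies its $n$ inner arguments, and $s_0$ multiplies neighbouring arguments with alternating signs. The complex of a given pattern is therefore the dual of

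$$
\big(K_1\otimes_{\mathfrak A}\mathrm{Bar}\otimes_{\mathfrak A}\cdots\otimes_{\mathfrak A}K_m\otimes_{\mathfrak A}\mathrm{Bar}\big)\big/[\mathfrak A,\cdot\,],\tag{2.14}
$$

restricted to the invariants of the finite rotation group of the pattern. Here $K_j=\mathfrak A$ for $Z_j=\eta$, and $K_j=\mathfrak A\otimes\mathfrak A$ for $Z_j=X$.

The augmentation $\mathrm{Bar}\to\mathfrak A$ is a homotopy equivalence of right modules. By induction each power $\mathrm{Bar}^{\otimes_{\mathfrak A}q}$ is a linearly split resolution of $\mathfrak A$, and it consists of free bimodules. A letter $X$ cuts the cyclic product (2.14) open. If $X$ occurs, that complex is therefore a tensor product over $\mathbb C$ of such powers, and its homology lies in degree zero. The $s_0$-cohomology of $\mathcal J_p$ thus contains no $C$ and has ghost number at most zero. The long exact sequence now gives

$$
H^g(\mathcal L_p)\cong H^g(\mathcal E_p)\qquad(g\ge1).\tag{2.15}
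$$

Let us compute the part of weight exactly $p\ge1$. Take even $\mathfrak A$-valued fields $z_1,\dots,z_p$ with $\nabla z_j=0$. Let $\mathcal Q_p$ be the complex of functionals of these and $C$ in which each $z_j$ occurs once, in this cyclic order. It is the dual of Eq.(2.14) with all $K_j=\mathfrak A$. In particular $\mathcal Q_1$ is the Hochschild complex. Setting $z_2=\dots=z_p=1$ gives a map $\rho:\mathcal Q_p\to\mathcal Q_1$. It is induced by the diagonal $\mathrm{Bar}\to\mathrm{Bar}^{\otimes_{\mathfrak A}p}$, a map of free resolutions over the identity. Hence $\rho$ is an isomorphism in cohomology.

For a Hochschild cocycle $\varphi\in\mathcal C^n$ consider

$$
\varphi\big(\mathrm{Tr}\,z_1\cdots z_p(dC)^n\big),\qquad
\varphi\big(\mathrm{Tr}\,z_2\cdots z_pz_1(dC)^n\big),\qquad
\varphi\big(\mathrm{Tr}\,z_1dC\cdots z_pdC\big),\tag{2.16}
$$

the last only for $n=p$. They are cocycles, because $\varphi$ vanishes on $[\mathfrak A,\Omega^n]$. All have the image $\varphi(\mathrm{Tr}\,z_1(dC)^n)$ under $\rho$, and so they are cohomologous. Comparison of the first two shows that the relabelling $z_j\to z_{j+1}$ acts as the identity on the cohomology of $\mathcal Q_p$.

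Now insert $\eta=\sum\epsilon_jz_j$ with odd constants $\epsilon_j$. Take the coefficient of $\epsilon_1\cdots\epsilon_p$ and keep the words in the standard cyclic order. This identifies $\mathcal E_p/\mathcal E_{p-1}$ with the summand of $\mathcal Q_p$ on which the relabelling acts as $(-1)^{p-1}$. Therefore

$$
H^g(\mathcal E_p/\mathcal E_{p-1})=
\begin{cases}HH^{g+p}(\mathfrak A)&p\text{ odd},\\ 0&p\text{ even}.\end{cases}\tag{2.17}
$$

For odd $p$ the isomorphism is $\varphi\mapsto\varphi(\mathrm{Tr}\,\eta^p(dC)^{g+p})$.

These groups have to be assembled, and we do so by an explicit chain map. Let $V=\mathbb C\langle\eta\rangle$ and $U=\mathbb C\langle C,\eta\rangle$ be free graded algebras. On $\Omega V$ let $\partial$ be the odd derivation which anticommutes with $d$ and satisfies $\partial\eta=1$. On $\Omega U$ let $s$ act by Eq.(2.13). For $x_j\in V$ define

$$
T(x_0dx_1\cdots dx_m)=x_0\,G\,dx_1\,G\cdots dx_m\,G,\qquad G=\sum_{n\ge0}(-dC)^n .\tag{2.18}
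$$

This is the usual insertion of a flat connection into a cyclic chain (compare [18]), and it is finite in each form degree. It satisfies

$$
\mathsf BT=T\mathsf B,\qquad (s+\mathsf b)T=T(\partial+\mathsf b).\tag{2.19}
$$

For the first identity, both sides are the sum of $G\,dx_jG\cdots dx_{j-1}G$ over the graded cyclic rotations of $(dx_0,\dots,dx_m)$.

For the second, write the right hand side of Eq.(2.18) as $T'G$. From $G=1-G\,dC$ and $\mathsf b(w\,dC)=-[C,w]$ we get $(s+\mathsf b)(T'G)=\nabla(T'G)+\mathsf bT'$. Moreover $\nabla G=0$, $\nabla x=\partial x$ and $\nabla dx=-d\partial x+[dC,x]$, so that

$$
\nabla(G\,dx\,G)=-G\,(d\partial x)\,G+xG-Gx .
$$

The terms containing $\partial$ add up to $T\partial$. Let $e_j$ be the total degree of $x_0dx_1\cdots dx_{j-1}$. The term $x_1G$ produces $(-1)^{e_1}x_0x_1G\cdots$. The terms $-Gx_j$ and $x_{j+1}G$ combine into $(-1)^{e_{j+1}}\cdots G\,d(x_jx_{j+1})\,G\cdots$. The term $-Gx_m$ cancels one half of the commutator $\mathsf bT'$, whose other half moves $x_m$ in front of $x_0$. These are exactly the terms of $T\mathsf b$, which proves Eq.(2.19).

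The complex $(\Omega V,\partial+\mathsf b)$ is acyclic, since left multiplication by $\eta$ contracts $\partial$ and $\mathsf b$ lowers the form degree. Call the number of $\eta$'s plus the form degree the length. Then $\partial+\mathsf b$ lowers the length by one, and $\mathsf B$ raises it by one and anticommutes with $\partial+\mathsf b$. As $\mathsf B1=0$ and $\mathsf B^2=0$, we can choose successively $\Lambda_j\in\Omega V$ of length $2j+1$ with

$$
\Lambda_0=\eta,\qquad(\partial+\mathsf b)\Lambda_j=-\mathsf B\Lambda_{j-1}\quad(j\ge1).\tag{2.20}
$$

Let the zero-form part of $\Lambda_j$ be $\lambda_j\eta^{2j+1}$. Modulo commutators, $\Omega^1V$ has the basis $\eta^md\eta$. Let the one-form part of $\Lambda_j$ be $\mu_j\eta^{2j-1}d\eta$ in this quotient. Since $\mathsf b(\eta^{2j-1}d\eta)=-2\eta^{2j}$, the zero-form part of Eq.(2.20) reads $\lambda_j=2\mu_j$. Since $d(\eta^{2j-1})\equiv(2j-1)\eta^{2j-2}d\eta$, the one-form part reads $\mu_j=-(2j-1)\lambda_{j-1}$. Hence

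$$
\lambda_j=(-1)^j\frac{(2j)!}{j!}\ne0 .\tag{2.21}
$$

For $(\tau;\varphi_0,\dots,\varphi_{k-1})\in\mathcal P_k^g$ we now define

$$
\Psi=\frac1g\,\tau\big(\mathrm{Tr}\,C(-dC)^{g-1}\big)+\sum_j\varphi_j\big(\mathrm{Tr}\,T\Lambda_j\big).\tag{2.22}
$$

Each cochain picks out the form of its own degree. In the first term, which is absent for $g\le0$, we read $a_0da_1\cdots da_{g-1}$ as $a_0\otimes\cdots\otimes a_{g-1}$. The functional $\Psi$ has ghost number $g$, and we claim that

$$
s\Psi=(-1)^g\,\Psi\circ(\mathsf b+\mathsf B).\tag{2.23}
$$

For the first term, we have $s(C(dC)^{g-1})=C^2(dC)^{g-1}+\mathsf b(C(dC)^g)$. Cyclicity also gives $s\,\tau(\mathrm{Tr}\,C(dC)^{g-1})=-g\,\tau(\mathrm{Tr}\,C^2(dC)^{g-1})$. Together they yield

$$
\frac1g\,s\,\tau\big(\mathrm{Tr}\,C(dC)^{g-1}\big)=\frac1{g+1}\,\tau\big(\mathsf b\,\mathrm{Tr}\,C(dC)^g\big).
$$

For the other terms, Eqs.(2.19) and (2.20) give

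$$
sT\Lambda_0=-\mathsf bT\Lambda_0+G,\qquad sT\Lambda_j=-\mathsf bT\Lambda_j-\mathsf BT\Lambda_{j-1},
$$

and in $G$ we use $(g+1)(dC)^{g+1}=\mathsf B(C(dC)^g)$. Moving $\mathsf b$ or $\mathsf B$ past the Grassmann coefficients onto the cochain gives a factor $(-1)^{g+1}$. Equation (2.23) follows term by term.

The map $\Psi$ identifies $\mathcal P_0$ with $\mathcal E_0$. From $\mathcal P_{j+1}/\mathcal P_j$ to $\mathcal E_{2j+1}/\mathcal E_{2j}$ it sends $\varphi\in\mathcal C^n$ to $\lambda_j\varphi(\mathrm{Tr}\,\eta^{2j+1}(-dC)^n)$. By Eqs.(2.17) and (2.21) this is an isomorphism in cohomology, while the positive even weights contribute nothing. The five lemma gives $H^g(\mathcal E_p)\cong H^g(\mathcal P_{\lceil p/2\rceil})$ for every integer $g$. Combining this with Eqs.(2.8), (2.9) and (2.15), we arrive at our main result. *For every unital algebra and all $p\ge0$ and $g,h\ge1$,*

$$
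\boxed{\;H^g(\mathcal L_p)\cong HC^{\,g-1+2\lceil p/2\rceil}(\mathfrak A),\qquad
H^g(\mathcal L)\cong HP^{\,g-1}(\mathfrak A),\qquad
\mathcal H^{g,h}\cong HP^{\,g+h}(\mathfrak A).\;}\tag{2.24}
$$

Allowing two more gauge fields corresponds to applying $S$. Thus, if a nonzero periodic class first appears in $HC^n$, the least degree in $A$ of a BRST cocycle representing it is exactly $\max(0,n-g)$.

Let us compare this with the descent equations [6]. Put

$$
\mathrm{cs}_{2m+1}(Z)=(m+1)\int_0^1Z\big(uF+(u^2-u)Z^2\big)^m du,\qquad
\omega^g_\tau=\tau\big(\mathrm{Tr}\,\mathrm{cs}_{n+g}(A+C)\big),\tag{2.25}
$$

where $\tau$ is a closed graded trace on $\Omega^n$, and $n=g+1+2j$ with $j\ge0$. The transgression formula $(s+d)\,\mathrm{cs}_{2m+1}(A+C)\equiv F^{m+1}$, valid modulo commutators, shows that $s\omega_\tau^g=0$. For $g\ge1$ we shall prove that under Eq.(2.24)

$$
[\omega_\tau^g]\longleftrightarrow\gamma_{n,g}\,[\tau]\in HP^{g-1}(\mathfrak A),\qquad\gamma_{n,g}\neq0,\tag{2.26}
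$$

with a constant independent of $\mathfrak A$ and $\tau$. The argument adapts the usual reasoning with Weil algebras [12], [19].

Let $D^n$ be $\Omega^nU$ modulo graded commutators and constants, and put $\bar D^n=D^n/dD^{n-1}$. On these spaces $s=\nabla$. Consider the odd derivation which kills $C$ and $\eta$ and sends $dC\mapsto\eta\,dC$, $d\eta\mapsto\eta\,d\eta$. Its anticommutator with $\nabla$ is $n$ plus an operator lowering the number of factors $d\eta$. This is invertible for $n\ge1$, so $D^n$ is then $s$-acyclic. The sequence

$$
0\to\bar D^{n-1}\xrightarrow{\,d\,}D^n\to\bar D^n\to0
$$

is exact, by the homotopy $dC\mapsto C$, $d\eta\mapsto\eta$. Hence $H^g(\bar D^n)\cong H^{g+n}(D^0)$. But $D^0$ is the complex $\bigcup_p\mathcal E_p$ for $\mathfrak A=\mathbb C$. This group is therefore one-dimensional and spanned by $C^{g+n}$.

Substitute $A=-\eta\,dC$ in $\mathrm{cs}_{n+g}(A+C)$. By the transgression formula, its $n$-form part corresponds up to sign to its zero-form part, which is a nonzero multiple of $C^{g+n}$. It thus generates $H^g(\bar D^n)$. The $n$-form part of $T\Lambda_j$ is also a cocycle in $\bar D^n$, because $\mathsf b$ produces commutators while $\mathsf B$ and $G-1$ produce exact forms. Its class is some universal multiple $\gamma'$ of the generator. Applying $\tau\circ\mathrm{Tr}$, we find $[\Psi(\tau)]=\gamma'[\omega^g_\tau]$. The fundamental trace of the $n$-torus has a nonzero periodic class [15], and so $\gamma'\ne0$. This proves Eq.(2.26).

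Consequently *a descent cocycle can be removed by a polynomial trace counterterm if and only if its periodic cyclic class vanishes.* Suppose also that $\mathfrak A$ has a trace $t$ with $t(1)\neq0$. Every periodic class is then the class of a closed graded trace of arbitrarily high degree, plus a multiple of $[t]$ in the even case. Thus *every BRST cocycle of positive ghost number is cohomologous to a descent cocycle plus a multiple of $t(\mathrm{Tr}\,C^g)$.*

The class of a trace $t$ has a simple representative in $\mathcal H^{q,q}$. With respect to $s+\bar s$, the connection $\bar C+uC$ has the curvature $(1-u)(B-uC^2)$. Transgression from $u=0$ to $u=1$ gives

$$
t(\mathrm{Tr}\,B^q)=-q\,(s+\bar s)\int_0^1(1-u)^{q-1}\,t\big(\mathrm{Tr}\,C(B-uC^2)^{q-1}\big)\,du .
$$

The components of this primitive are the successive $Y$'s in the proof of Eq.(2.9). Reading off the last one, we obtain

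$$
t(\mathrm{Tr}\,B^q)\longleftrightarrow(-1)^q\frac{q!\,(q-1)!}{(2q-1)!}\;t(\mathrm{Tr}\,C^{2q-1}).\tag{2.27}
$$

Therefore $t(\mathrm{Tr}\,B^q)$ is a double variation if and only if $[t]=0$ in $HP^0(\mathfrak A)$.

It remains to treat the functionals without ghosts. Their expansion in Yang-Mills and Chern-Simons terms is essentially contained in [8], whose algebraic argument uses only cyclicity and the Ward identity. For completeness we derive a version adapted to Eq.(2.1). The gauge invariant trace functionals are precisely the finite sums

$$
I(A)=\sum_{k\ge0}\psi_k\Big(\sum_i\mathrm{Tr}\,a_iF^ka_i^\dagger\Big)+\sum_{k\ge0}\tau_k\big(\mathrm{Tr}\,\mathrm{cs}_{2k+1}(A)\big),\tag{2.28}
$$

where $\psi_k\in\mathcal C^{2k}$ is arbitrary and $\tau_k$ is a closed graded trace on $\Omega^{2k+1}$.

The second sum is invariant by transgression, and the first because $sa_i=a_iC$ and $sa_i^\dagger=-Ca_i^\dagger$. The first depends only on $A$, since $A=\sum x_jdy_j$ implies

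$$
\sum a_i^\dagger\otimes a_i=1\otimes1+\sum(x_j\otimes y_j-x_jy_j\otimes1).
$$

This also shows that its $k$-th term has the part $-(\mathsf b\psi_k)(\mathrm{Tr}A^{2k+1})$ in top degree. If $\mathsf b\psi_k=0$, that term is simply $\psi_k(\mathrm{Tr}F^k)$.

Conversely, let $I$ be invariant and of degree $p\geq1$. Its top part is given by a cyclically symmetric form $f$ on $(\Omega^1)^p$. The degree $p$ part of $sI=0$ says that $f(w_1a,w_2,\dots)=f(w_1,aw_2,\dots)$ at every cyclically adjacent pair. Hence the top part is $\varphi(\mathrm{Tr}A^p)$ with $\varphi\in\mathcal C^p$ and $\mathsf b\varphi=0$. For even $p$ we lower the degree by subtracting $\varphi(\mathrm{Tr}F^{p/2})$.

For odd $p$, the image of $I$ in $\mathcal E_p$ is a cocycle with top part $-\varphi(\mathrm{Tr}(\eta\,dC)^p)$. By Eq.(2.16) this part represents $-[\varphi]$ in Eq.(2.17). Since $H^0(\mathcal E_p)=HC^p(\mathfrak A)$, the class $[\varphi]$ comes from cyclic cohomology. As $HC^p(\mathbb C)=0$, we can write $\varphi=\tau+\mathsf b\psi$ with $\tau$ a closed graded trace. The top part of $\mathrm{cs}_p(A)$ is a nonzero multiple of $A^p$. We can therefore lower the degree by subtracting one term of each kind in Eq.(2.28), and induction completes the proof.

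A functional of ghost number zero splits into bidegrees $(q,q)$. If it is annihilated by $s$ and $\bar s$, so is each component. *The most general BRST and anti-BRST invariant trace action is therefore*

$$
\boxed{\;\mathcal S=I(A)+s\bar s\,W+\sum_{q\ge1}\bar s\,\big[\omega_q(A,C+\bar C)\big]^{q,q-1}.\;}\tag{2.29}
$$

Here $I$ is given by Eq.(2.28), $W$ is any trace functional of ghost number zero, and the sum is finite. The cocycle $\omega_q$ has ghost number $2q-1$ and represents a class $\kappa_q\in HP^0(\mathfrak A)$. These classes are arbitrary and are uniquely determined by $\mathcal S$. The gauge fixing part of $\mathcal S$ is a double variation exactly when they all vanish.

One may also admit several traces, as in the potential term of Sitarz [2]. We state this extension for algebras without topology. The complex $\mathcal L_p$ is the dual of a chain complex $\mathcal N_p$ of cyclic words, and the maps leading to Eq.(2.24) are transposes of chain maps. Hence $H_g(\mathcal N_p)$ is the cyclic homology $HC_{g-1+2\lceil p/2\rceil}$ for $g\geq1$. The functionals with $\ell$ traces, each of degree at most $p$, form the dual of $\mathrm{Sym}^\ell\mathcal N_p$. By the Künneth formula, their cohomology consists of the graded symmetric $\ell$-linear forms on $H_*(\mathcal N_p)$.

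For $r>p+g$, every polynomial cocycle of ghost number $g$ and degree at most $p$ is cohomologous to a sum of such multiple traces. Indeed, as in [14], the constant transformations $\mathfrak{gl}_r(\mathbb C)$ act semisimply on functionals and trivially on cohomology. Their invariants are multiple traces, which obey no further relations in $r$ or fewer letters.

## III. Application to $M_4\times Z_N$ and the SU(2)$\times$U(1) gauge model

We first take $M_4$ to be a closed, connected, oriented Riemannian manifold and put

$$
\mathfrak A=\bigoplus_{y\in Z_N}C^\infty(M_4)\otimes M_{n_y}(\mathbb C).\tag{3.1}
$$

For $N=2$, the gauge field, Higgs field and auxiliary field of [5] are

$$
\begin{aligned}
A_\mu(x,y)&=\sum_ia_i^\dagger(x,y)\,\partial_\mu a_i(x,y),\\
H(x,y)&=\sum_ia_i^\dagger(x,y)\,M(y)\,a_i(x,-y),\\
Y(x,y)&=\sum_ia_i^\dagger(x,y)\,M(y)M(-y)\,a_i(x,y),
\end{aligned}\tag{3.2}
$$

where $M(y)$ is the symmetry breaking matrix. They are continuous and linear in $\sum a_i^\dagger\otimes a_i$, and hence affine in $A$. The three terms of Eq.(1.1) are thus trace functionals.

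By Connes' theorem [15], $HC^n(C^\infty(M_4))$ is the sum of the closed $n$-currents and the homology groups $H_{n-2},H_{n-4},\dots$ of $M_4$. Cyclic cohomology is additive and Morita invariant. Equation (2.24) therefore gives, for every $q\geq1$,

$$
H^1(\mathcal L)\cong\mathcal H^{q,q}\cong\bigoplus_{y\in Z_N}\big(H_0\oplus H_2\oplus H_4\big)(M_4,\mathbb C).\tag{3.3}
$$

The dimension is $N(2+b_2)$, where $b_2$ is the second Betti number. It is finite even though nonlocal functionals of arbitrary degree are admitted. All classes have representatives made of $A_\mu$ and the ghost sector on a single sheet. Thus the Higgs and auxiliary fields create no new anomaly, and no polynomial trace counterterm containing them removes an old one.

The groups $H_0$ are generated by the traces $\int\mathrm{tr}\,a(x,y)\,d^4x$. By Eq.(2.27), for $q=2$ they give

$$
\sum_y\frac{\alpha_y}2\int\mathrm{Tr}\,B(x,y)^2\,d^4x ,\tag{3.4}
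$$

where Tr now includes the trace over $M_{n_y}(\mathbb C)$. This explains the last term of Eq.(1.1). No choice of the trace functional $W$ can produce it, and it allows one independent gauge parameter on each sheet.

In ghost number one, $H_4$ gives the usual consistent chiral anomaly. This class first appears in $HC^4$, so every representative is at least cubic in $A$. In ghost number three it is represented by $\int\mathrm{Tr}\,A(dC)^3$, with ordinary forms on one sheet. Indeed, Eq.(2.13) sends this cocycle to $-\Psi(\tau)$, where $\tau$ is the fundamental trace. Equation (2.10) then yields

$$
\bar s\int_{M_4}\mathrm{Tr}\,A\big(dC\,dC\,d\bar C+dC\,d\bar C\,dC+d\bar C\,dC\,dC\big).\tag{3.5}
$$

This metric independent term has ghost number zero and both symmetries. It is not a combination of Eq.(3.4) and a double variation.

Let us now return to Minkowski space and a fixed compact gauge group with Lie algebra $\mathfrak g$. We consider integrated local Poincaré invariant polynomials of dimension at most four. The fields $A_\mu,H,C,\bar C$ have dimension one and $B$ has dimension two. For Yang-Mills theory this problem goes back to Baulieu and Thierry-Mieg [20].

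The homotopies used for Eq.(2.9) are local and commute with $\partial_\mu$. That isomorphism therefore holds here too, and it lowers the dimension by one. Since bidegree $(q,q)$ requires dimension at least $2q$, only $q=1,2$ occur.

For $q=2$ we need cocycles with three ghosts and nothing else, which form $H^3(\mathfrak g)$. This space is spanned by $\mathrm{Tr}_\sigma C^3$ for the simple factors $\sigma$ and by the products of three abelian ghosts.

For $q=1$ we may average over the rigid group, which acts trivially on cohomology. A cocycle then has the form

$$
\int\big(k_{ab}\,C^a\partial^\mu A^b_\mu+l_{abc}\,C^aA^b_\mu A^{c\mu}+C^aP_a(H)\big)\,d^4x,\tag{3.6}
$$

with invariant tensors $k$ and $l$, where $l$ is symmetric in $b,c$ and $\deg P_a\le2$. The term $k_{ab}\,\partial_\mu C^a\partial^\mu C^b$ in its variation forces $k$ to be symmetric. The first term is then proportional to $s\int k_{ab}A_\mu^aA^{b\mu}$ and can be dropped. The term $l_{abc}C^a\partial_\mu C^bA^{c\mu}$ in the variation now forces $l=0$.

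What remains is the first cohomology of $\mathfrak g$ with values in polynomials in $H$. For compact $\mathfrak g$ it consists of the abelian ghosts $C^I$ multiplied by invariant polynomials $J_I(H)$ [13]. From Eqs.(2.10) and (2.27) we obtain the general Lagrangian of renormalizable dimension,

$$
L=L_{\rm inv}+s\bar s\,W+\sum_\sigma\alpha_\sigma\mathrm{Tr}_\sigma B^2+B^IJ_I(H)+f_{IJK}B^IC^J\bar C^K .\tag{3.7}
$$

Here $L_{\rm inv}$ is gauge invariant, $W$ and $J_I$ have dimension at most two, and $f$ is totally antisymmetric.

For SU(2)$\times$U(1) with one Higgs doublet, Eq.(3.7) becomes

$$
L=L_{\rm inv}+s\bar s\,W+\frac\alpha2\sum_{i=1}^3B^iB^i+B^0\big(\beta_0+\beta_1H^\dagger H\big).\tag{3.8}
$$

Exactly three gauge fixing parameters, $\alpha$, $\beta_0$ and $\beta_1$, cannot be absorbed in $W$. The abelian square is absent because $(B^0)^2=s\bar s(\bar C^0C^0)$, in agreement with Eq.(2.27) and $(C^0)^3=0$. The Lagrangian of [5] has $\beta_0=\beta_1=0$. Its $W$ is a combination of $A^i_\mu A^{i\mu}$, $A^0_\mu A^{0\mu}$, $\bar C^0C^0$ and $(H-M)^\dagger(H-M)$, the last of which supplies the Goldstone fields in the 't Hooft gauge condition.

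## IV. Concluding remarks

The three kinds of terms in Eq.(1.1) have counterparts for every unital algebra, and Eq.(2.29) shows that there is no further kind. The terms of the third kind and the consistent anomalies are classified by the same group $HP^0(\mathfrak A)$. The step which makes the computation possible is the substitution $A=-\eta\,dC$. It preserves the cohomology in positive ghost number and turns the degree in the gauge field into Connes' periodicity filtration.

The classification is off shell and concerns polynomial functionals. Antifields and nonpolynomial Wess-Zumino terms are not included. Equation (2.24) refers to functionals defined for all matrix sizes. At a fixed small size, trace identities can change the answer, as the example of $(B^0)^2$ shows, although Eq.(2.9) remains valid. Finally, we have determined which anomalies are possible, while their coefficients depend on the fermions of the model. Whether the mass relations discussed in [5] survive renormalization is a separate question which these results do not decide.
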